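\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{claim}[proposition]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\e{\varepsilon}

\begin{document}
\title{\bf Rigidity of strong stable foliations and center Lyapunov exponents for Anosov diffeomorphisms on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu and Gu proved that a conjugacy between $C^{1+\alpha}$ partially hyperbolic Anosov diffeomorphisms of $\TT^3$ matches their center Lyapunov exponents if it matches their strong stable foliations. We show that no conjugacy has to be assumed and that $C^1$ regularity is enough. If any homeomorphism matches the two foliations, then either both are linearizable and the center exponents are constant, or two iterates of the diffeomorphisms are conjugate and have the same center exponents. We recover the conjugacy from the foliation in every totally irreducible homotopy class on $\TT^d$, for a center of any dimension. For $C^{1+\alpha}$ diffeomorphisms whose centers have dominated splittings into lines, we also recover all center exponents. We assume no closeness to a linear map, no bunching and no dynamical coherence.
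\end{abstract}

\section{Introduction}

Let $f:\TT^d\to\TT^d$ be an \textit{Anosov} diffeomorphism, so that the tangent bundle is the sum of a uniformly contracted invariant bundle $E^s_f$ and a uniformly expanded one $E^u_f$. By Franks and Manning \cite{F,Man}, its linearization $f_*\in{\rm GL}_d(\ZZ)$ is hyperbolic, and $H_f\circ f=f_*\circ H_f$ for a homeomorphism $H_f$ homotopic to the identity. The stable and unstable foliations of $f$ are therefore topologically linear, and say nothing about the derivative of $f$. This paper is about how much a \textit{strong} stable foliation says.

\begin{definition}
We call $f$ a \textit{partially hyperbolic Anosov diffeomorphism} if it comes with a continuous invariant splitting $E^s_f=E^{ss}_f\oplus E^c_f$ into nonzero bundles which is dominated: for some $n\geq1$, we have $\|Df^nv\|<\|Df^nw\|$ for all $x$ and all unit vectors $v\in E^{ss}_f(x)$, $w\in E^c_f(x)$. We say that $f$ has \textit{simple center} if there is a further dominated splitting $E^c_f=E^f_1\oplus\dots\oplus E^f_k$ into line bundles, listed from the most contracted to the least contracted.
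\end{definition}

The bundle $E^{ss}_f$ is tangent to the \textit{strong stable foliation} $\cF^{ss}_f$ \cite{HPS}. We call $\cF^{ss}_f$ \textit{linearizable} if $H_f$ maps it to a linear foliation. In that case it is jointly integrable with the unstable foliation. A homeomorphism $\phi$ \textit{preserves the strong stable foliations} of $f$ and $g$ if $\phi(\cF^{ss}_f(x))=\cF^{ss}_g(\phi(x))$ for all $x$. We write $\lambda_i(p,f)$ for the Lyapunov exponent of a periodic point $p$ along $E^f_i$, and $\lambda^c(p,f)$ when $k=1$.

For $C^{1+\alpha}$ diffeomorphisms of $\TT^3$, Gogolev and Guysinsky \cite{GG} showed that a conjugacy which matches the center exponents of periodic points preserves the strong stable foliations. Yu and Gu \cite[Theorem 1.2]{YG} proved the converse. Our first result removes from their theorem both the conjugacy and the H\"older continuity of the derivative.

\begin{theorem}\label{thm T3}
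Let $f,g:\TT^3\to\TT^3$ be $C^1$ partially hyperbolic Anosov diffeomorphisms, and let $\phi$ be any homeomorphism which preserves their strong stable foliations. Then one of the following holds.
\begin{enumerate}
\item Both foliations are linearizable, and each of $f,g$ has the center exponent of its linearization at every periodic point.
\item Neither is linearizable, and there are $m,n\geq1$ and a homeomorphism $h$, homotopic to $\phi$ and preserving the strong stable foliations, such that
$$h\circ f^m=g^n\circ h\qquad{\rm and}\qquad m\,\lambda^c(p,f)=n\,\lambda^c(h(p),g),\quad\forall p\in{\rm Per}(f).$$
\end{enumerate}
If $\phi$ itself conjugates $f$ to $g$, then $\lambda^c(p,f)=\lambda^c(\phi(p),g)$ for all $p\in{\rm Per}(f)$.
\end{theorem}

Iterates cannot be avoided, because $f$ and $f^2$ have the same foliations. Together with \cite{GG}, the theorem classifies these foliations up to homeomorphism.

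\begin{corollary}\label{cor T3}
Let $f,g:\TT^3\to\TT^3$ be $C^{1+\alpha}$ partially hyperbolic Anosov diffeomorphisms, with $\cF^{ss}_f$ not linearizable. Some homeomorphism preserves their strong stable foliations if and only if, for some $m,n\geq1$, there is a conjugacy between $f^m$ and $g^n$ which matches the center exponents of all periodic points.
\end{corollary}

Theorem \ref{thm T3} comes from two results which hold in every dimension. The first recovers the dynamics from the foliation, and puts no condition on the center. A matrix in ${\rm GL}_d(\ZZ)$ is \textit{totally irreducible} if none of its positive powers preserves a proper nonzero rational subspace.

\begin{theorem}\label{thm foliation}
Let $f,g:\TT^d\to\TT^d$ be $C^1$ partially hyperbolic Anosov diffeomorphisms such that $f_*$ or $g_*$ is totally irreducible. Let $\phi$ be a homeomorphism which preserves their strong stable foliations. Then either both foliations are linearizable, or neither is and there are $m,n\geq1$ and a homeomorphism $h$, homotopic to $\phi$ and preserving the strong stable foliations, such that $h\circ f^m=g^n\circ h$.
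\end{theorem}

The second recovers the exponents. We say that a foliation \textit{has no first integral} if every continuous function which is constant on its leaves is constant. For $\cF^{ss}_f$ this is automatic when $f_*$ is irreducible, see Corollary \ref{cor access}. It cannot be dropped from the next theorem, see Remark \ref{rmk sharp}.

\begin{theorem}\label{thm exponents}
Let $f,g:\TT^d\to\TT^d$ be partially hyperbolic Anosov diffeomorphisms, conjugate via a homeomorphism $h$ which preserves the strong stable foliations. Assume that $\cF^{ss}_f$ has no first integral.
\begin{enumerate}
\item If $f,g$ are $C^1$ with one-dimensional centers, then $\lambda^c(p,f)=\lambda^c(h(p),g)$ for all $p\in{\rm Per}(f)$.
\item If $f,g$ are $C^{1+\alpha}$ with simple centers, then $\lambda_i(p,f)=\lambda_i(h(p),g)$ for all $p\in{\rm Per}(f)$ and $1\leq i\leq k$. Moreover, for each $i$, the map $h$ preserves the foliations tangent to $E^{ss}\oplus E_1\oplus\dots\oplus E_i$.
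\end{enumerate}
\end{theorem}

Applying Theorem \ref{thm exponents} to the conjugacy given by Theorem \ref{thm foliation}, we obtain the following.

\begin{corollary}\label{cor Td}
In the setting of Theorem \ref{thm foliation}, assume that the foliations are not linearizable. If the centers are one-dimensional, or if $f,g$ are $C^{1+\alpha}$ with simple centers, then $m\,\lambda_i(p,f)=n\,\lambda_i(h(p),g)$ for all $p\in{\rm Per}(f)$ and all $i$.
\end{corollary}

Item 2 of Theorem \ref{thm exponents} is a global form of the statement asked for in \cite[Question 3.5]{YG}, which concerns perturbations of an automorphism and is a converse to a result of Gogolev \cite{G08}. The case $g=f_*$ was treated by Gan and Shi \cite{GanS} on $\TT^3$, and by Gogolev and Shi \cite{GS} and Kalinin and Sadovskaya \cite{KS} on $\TT^d$. The last two papers allow centers which are not simple, provided that $f$ is close to $f_*$ or is absolutely partially hyperbolic and bunched. We do not obtain the equality of exponents for centers which are not simple, see Question \ref{question}.

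The analogue of Theorem \ref{thm foliation} for Anosov flows goes back to Marcus \cite{Mar} and Abe \cite{Abe}. It was proved for transitive flows in dimension three by Burniol Clotet \cite{BC}, and under further hypotheses in higher dimensions by Gogolev \cite{G26}. We share with these works the idea of renormalizing $\phi$ by the two systems. However, we have no flow direction, and we cannot appeal to minimality of the foliation. Its place is taken by a topological statement on accessibility, proved in Section \ref{sec access}. Section \ref{sec foliation} contains the proof of Theorem \ref{thm foliation}, Sections \ref{sec C1} and \ref{sec simple} that of Theorem \ref{thm exponents}, and Section \ref{sec T3} returns to $\TT^3$.

\section{Accessibility in the linear model}\label{sec access}

In this section $f$ is a $C^1$ partially hyperbolic Anosov diffeomorphism, $A=f_*$, and $\RR^d=L^s\oplus L^u$ is the hyperbolic splitting of $A$. We call a subspace of $\RR^d$ \textit{dense} if its image in $\TT^d$ is dense. Both $L^s$ and $L^u$ are dense.

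We recall a standard property of strong stable manifolds \cite{HPS}: two points of one strong stable leaf which are close inside their stable leaf lie on one local strong stable leaf. (A short secant in a cone around $E^c_f\oplus E^u_f$ stays in that cone under forward iteration, so its endpoints never reach a common local strong stable leaf.)

Let $\cF$ be the lift of $H_f(\cF^{ss}_f)$ to $\RR^d$, and put
$$\sigma(x)=\sigma_{\cF}(x)=\{v\in\RR^d\ |\ x+v\in\cF(x)\}.$$
These sets have the following properties.
\begin{enumerate}
\item[(S1)] $\sigma(x)$ is a path connected subset of $L^s$. It depends only on $x$ modulo $\ZZ^d$, and $\sigma(Ax)=A\sigma(x)$.
\item[(S2)] If $x_n\to x$, $v_n\to v$ and $v_n\in\sigma(x_n)$, then $v\in\sigma(x)$.
\item[(S3)] If $x_n\to x$, then every path in $\sigma(x)$ starting at $0$ is a uniform limit of paths in $\sigma(x_n)$ starting at $0$.
\end{enumerate}
For (S2), apply a power of $A$ which makes all $v_n$ small, and use the property recalled above and the continuity of local leaves. Property (S3) is the lifting of paths to nearby leaves.

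Let $V=V(\cF)\subset L^s$ be the linear span of all the sets $\sigma(x)$. It is nonzero and $A$-invariant. By (S2) and invariance of domain, $\cF$ is linear if and only if its leaves have the dimension of $V$.

For $x\in\RR^d$ and $N\geq1$, let $\cA_N(x)$ be the set of endpoints $y_N$ of chains $x=y_0,y_1,\dots,y_N$ such that
$$y_i+e_i\in\cF(y_{i-1}+e_i)\quad\text{for some } e_i\in L^u \text{ with } |e_i|\leq N.$$
Then $\cA_N(x)\subset x+V$. Each point of $\cA_N(x)$ is joined to $x$ by an \textit{$su$-path}, that is, by a finite sequence of paths in strong stable and unstable leaves.

\begin{proposition}\label{prop access}
For every $x\in\RR^d$ there is $N$ such that $\cA_N(x)$ has nonempty interior in $x+V$.
\end{proposition}

We use \v{C}ech cohomology of compact pairs with integer coefficients, which is continuous and satisfies strong excision \cite{ES}. Minimal carriers of classes are a classical tool in the study of homogeneous spaces, compare \cite{BB}. The last step of the proof follows Got\^o's proof of Yamabe's theorem \cite{Goto}.

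\begin{proof}
Let $q$ be the largest integer such that $\check H^q(S,Z)\neq0$ for some compact pair $Z\subset S$ contained in some $\cA_N(x)$. We have $0\leq q\leq d$. Fix such a pair and a nonzero class $c\in\check H^q(S,Z)$. By continuity and Zorn's lemma, we may assume that $c$ restricts to zero on $(S',Z)$ for every compact set $S'$ with $Z\subset S'\subsetneq S$. Note that $S\neq Z$.

\begin{claim}\label{claim homotopy}
Let $\theta_t:S\to\cA_{N'}(x)$, $t\in[0,1]$, be a homotopy which starts at the inclusion and fixes $Z$ pointwise. Then $S\subset\theta_1(S)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim homotopy}]
Otherwise some open set $W$ meets $S$ and misses $\theta_1(S)$, which contains $Z$. By minimality $c$ vanishes on $(S\setminus W,Z)$, so it is the image of a class $c_1\in\check H^q(S,S\setminus W)$. Let $Y=\bigcup_t\theta_t(S)$ and $Y'=S\cup(Y\setminus W)$. Consider the exact sequence
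$$\check H^q(Y,Y\setminus W)\longrightarrow\check H^q(Y',Y\setminus W)\longrightarrow\check H^{q+1}(Y,Y').$$
The middle group is $\check H^q(S,S\setminus W)$ by excision, and the last group vanishes by the choice of $q$. So $c_1$ extends to a class $c_2\in\check H^q(Y,Y\setminus W)$. The maps $\theta_t$ form a homotopy of maps of pairs $(S,Z)\to(Y,Y\setminus W)$. Hence $c=\theta_0^*c_2=\theta_1^*c_2$. This is zero because $\theta_1(S)\subset Y\setminus W$, a contradiction.
\end{proof}

\begin{claim}\label{claim translate}
Let $y\in S$, let $z\in\RR^d$ be arbitrary, and let $\gamma$ be a path in $\sigma(z)$ starting at $0$. If the path $y+\gamma$ avoids $Z$, then it is contained in $S$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim translate}]
Suppose first that $z=y+e$ with $e\in L^u$. Let $w\in S\setminus Z$, and take a foliation box of $\cF$ around $w+e$ which misses $Z+e$. If $w'+e$ lies on the plaque of $w+e$, there is an isotopy $\Theta_t$, compactly supported in the box and preserving every plaque, with $\Theta_0={\rm Id}$ and $\Theta_1(w'+e)=w+e$. Claim \ref{claim homotopy} applies to $\theta_t=\Theta_t(\cdot+e)-e$ and gives $w'=\theta_1^{-1}(w)\in S$. Therefore the closed set $\{t\ |\ y+\gamma(t)\in S\}$ is also open, which settles this case.

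In general, choose $e_n\in L^u$ with $y+e_n\to z$ modulo $\ZZ^d$. By (S3), $\gamma$ is a uniform limit of paths $\gamma_n$ in $\sigma(y+e_n)$ starting at $0$. For large $n$ the path $y+\gamma_n$ avoids $Z$, so it lies in the closed set $S$.
\end{proof}

Choose paths $\gamma_1,\dots,\gamma_r:[0,1]\to V$ starting at $0$, each in some $\sigma(z)$, whose endpoints $v_1,\dots,v_r$ form a basis of $V$. Use this basis to identify $V$ with $\RR^r$. Extend the paths by $\gamma_i(t+1)=\gamma_i(t)+v_i$, and put $G(t_1,\dots,t_r)=\sum_i\gamma_i(t_i)$. Then $|G(t)-t|\leq C$ for a constant $C$. Let $Q=[0,R]^r$ be a large cube. If $w\in Q$ is at distance more than $C$ from $\partial Q$, then $t\mapsto w+t-G(t)$ maps $Q$ to itself, and Brouwer's theorem gives $w\in G(Q)$. So $G(Q)$ has nonempty interior in $V$.

Fix $y\in S\setminus Z$, and take $n$ so large that $y+A^nG(Q)$ misses $Z$. Every point of this set is reached from $y$, without leaving the set, by following finitely many translates of initial segments of the paths $A^n\gamma_i|_{[0,1]}$. By (S1) and Claim \ref{claim translate}, we get $y+A^nG(Q)\subset S$.
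\end{proof}

The \textit{accessibility class} of a point consists of the points joined to it by $su$-paths. Let $\mu_f$ be the image of Lebesgue measure under $H_f^{-1}$.

\begin{corollary}\label{cor access}
The foliation $\cF^{ss}_f$ has no first integral if and only if $V$ is dense. In particular this holds if $A$ is irreducible. When it holds, every accessibility class of $f$
\begin{enumerate}
\item contains a point whose backward orbit is dense, and
\item contains the support of a probability measure $\nu$ with $f^{-n}_*\nu\to\mu_f$ as $n\to+\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
We work in the linear model. If $V$ is not dense, some nontrivial character of $\TT^d$ is trivial on $V$, and hence constant on leaves. Suppose that $V$ is dense. For every nonempty open subset $O$ of a coset of $V$ and every $\e>0$, the set $A^{-n}O$ is $\e$-dense in $\TT^d$ for large $n$, because it contains a large ball of a coset of $V$.

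Let $w$ be a continuous function on $\TT^d$ which is constant on leaves, with modulus of continuity $\omega$. Take $O\subset\cA_N(0)$ nonempty and open in $V$. Applying $A^{-n}$ to a chain from $0$ to $y\in O$, we get
$$|w(A^{-n}y)-w(0)|\leq2N\,\omega\big(N\|A^{-n}|_{L^u}\|\big)\longrightarrow0$$
uniformly in $y$. Hence $w$ is constant.

Now take any $x$, and a closed ball $D\subset\cA_N(x)$ of $x+V$. By the first paragraph and Baire's theorem, a residual set of points of $D$ have dense backward orbits. Let $\nu$ be the normalized Lebesgue measure on $D$. For $\xi\in\ZZ^d\setminus\{0\}$, the linear form $v\mapsto\xi\cdot v$ is nonzero on $V$, so the norm of $v\mapsto\xi\cdot A^{-n}v$ on $V$ tends to infinity. By the Riemann--Lebesgue lemma, all nontrivial Fourier coefficients of $A^{-n}_*\nu$ tend to zero.
\end{proof}

\section{Rigidity of strong stable foliations}\label{sec foliation}

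Besides Corollary \ref{cor access}, we need the Skolem--Mahler--Lech theorem.

\begin{proposition}[\cite{Lech}]\label{prop SML}
A linear recurrence sequence of rational numbers with infinitely many zero terms vanishes on an infinite arithmetic progression.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm foliation}]
By symmetry we may assume that $g_*$ is totally irreducible. Let $A$ and $\cF$ be as in Section \ref{sec access}. Put $H'=\phi_*^{-1}\circ H_g$ and $B=\phi_*^{-1}g_*\phi_*$, and let $\cG$ be the lift of $H'(\cF^{ss}_g)$. Then $\cG$ satisfies (S1)--(S3) for $B$. The homeomorphism $H'\circ\phi\circ H_f^{-1}$ is homotopic to the identity. It lifts to a map $\psi={\rm Id}+u$, with $u$ continuous and $\ZZ^d$-periodic, which sends $\cF$ to $\cG$.

\begin{claim}\label{claim V}
We have $V(\cF)=V(\cG)=:V$, and $u=u_1+u_0$, where $u_1\in\RR^d$ is a constant and $u_0$ is a bounded function with values in $V$.
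\end{claim}

\begin{proof}[Proof of Claim \ref{claim V}]
Let $\eta$ be a linear form vanishing on $V(\cF)$. Every $v\in\sigma_{\cG}(y)$ has the form $\psi(x')-\psi(x)$ with $x'\in\cF(x)$, so $|\eta(v)|\leq2\|\eta\|\sup|u|$. By (S1), the sequence $\eta(B^nv)$, $n\in\ZZ$, is bounded. As $B$ has no eigenvalue of modulus one, this sequence is zero. Thus $V(\cG)\subset V(\cF)$, and the other inclusion is symmetric. It follows that $u$ modulo $V$ is constant on the leaves of $\cF$. Since $B$ is irreducible, $V$ is dense, and Corollary \ref{cor access} shows that $u$ is constant modulo $V$.
\end{proof}

The two foliations have the same dimension and the same space $V$, so both are linear or neither is. Assume from now on that neither is. Since $B$ contracts $V$, the maps
\begin{equation}\label{eq renorm}
B^n\circ\psi\circ A^{-m}(x)=B^nA^{-m}x+B^nu_1+o(1),\qquad n\to+\infty,
\end{equation}
are asymptotically affine. The error lies in $V$ and is uniform in $x$ and $m$. All these maps send $\cF$ to $\cG$.

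Let $T=\bigcap_y\sigma_{\cG}(y)$ be the group of translations which preserve every leaf of $\cG$. It is a closed $B$-invariant subgroup of $V$. Its identity component $V_0$ is a $B$-invariant linear subspace, and $V_0\neq V$ because $\cG$ is not linear. Let $\pi:V\to V/V_0$ be the projection.

Choose a norm on $V$ with $|A^{-1}v|\geq\lambda|v|$, where $\lambda>1$, and put $\tau(n,m)=\|\pi B^nA^{-m}|_V\|$. The ratio $\tau(n,m+1)/\tau(n,m)$ lies between $\lambda$ and $\|A^{-1}|_V\|$. The ratio $\tau(n+1,m)/\tau(n,m)$ is bounded away from $0$ and $\infty$, because $B$ induces an isomorphism of $V/V_0$. Let $m(n)$ be the least integer with $\tau(n,m(n))\geq1$, and let $C_n=B^nA^{-m(n)}$. Then
\begin{equation}\label{eq normalize}
1\leq\|\pi C_n|_V\|\leq\|A^{-1}|_V\|\qquad{\rm and}\qquad\sup_n|m(n+1)-m(n)|<\infty.
\end{equation}

\begin{claim}\label{claim nonmixing}
There is a finite set $K$ of pairs $(\xi,\xi')$ of nonzero integer vectors such that every large $n$ satisfies $C_n^{\top}\xi=\xi'$ for some $(\xi,\xi')\in K$.
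\end{claim}

\begin{proof}[Proof of Claim \ref{claim nonmixing}]
Otherwise a diagonal argument gives a subsequence along which each equation $C_n^{\top}\xi=\xi'$ with $(\xi,\xi')\neq(0,0)$ eventually fails. We work along this subsequence. By \eqref{eq normalize} we may assume that $\pi C_n|_V$ converges to a linear map $M\neq0$. Computing Fourier coefficients, we see that the images of Lebesgue measure under $x\mapsto(x,C_nx+B^nu_1)$ converge to Lebesgue measure on $\TT^d\times\TT^d$.

Let $\Phi_n=B^n\circ\psi\circ A^{-m(n)}$, and take any $x,y\in\RR^d$ and $v\in\sigma_{\cF}(x)$. By \eqref{eq renorm} and this equidistribution, there are $x_n\to x$ with $\Phi_n(x_n)\to y$ modulo $\ZZ^d$. By (S3) there are $v_n\in\sigma_{\cF}(x_n)$ with $v_n\to v$. Then
$$w_n=\Phi_n(x_n+v_n)-\Phi_n(x_n)\in\sigma_{\cG}(\Phi_n(x_n)),\qquad\pi w_n\to Mv.$$
Let $\iota:V/V_0\to V$ be a linear section of $\pi$. The sets $\sigma_{\cG}$ are invariant under translation by $V_0$, so $\iota\pi w_n\in\sigma_{\cG}(\Phi_n(x_n))$, and (S2) gives $\iota Mv\in\sigma_{\cG}(y)$. As $y$ is arbitrary, $\iota M\sigma_{\cF}(x)\subset T$. This set is connected and contains $0$, so it lies in $V_0$. Hence $M$ vanishes on every $\sigma_{\cF}(x)$. These sets span $V$, which contradicts $M\neq0$.
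\end{proof}

\begin{claim}\label{claim powers}
There are $a,b\geq1$ with $B^a=A^b$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim powers}]
Among any $|K|+1$ consecutive large integers, two use the same pair of $K$. By \eqref{eq normalize}, there are therefore a pair $(\xi,\xi')$ and integers $a\geq1$ and $b$ such that, for infinitely many $n$,
$$C_n^{\top}\xi=C_{n+a}^{\top}\xi=\xi'\qquad{\rm and}\qquad m(n+a)=m(n)+b.$$
Put $\xi_n=(B^{\top})^n\xi$. For these $n$ we have $\xi_n=(A^{\top})^{m(n)}\xi'$ and $\xi_{n+a}=(A^{\top})^{m(n)+b}\xi'$, so $(B^a-A^b)^{\top}\xi_n=0$. If $B^a\neq A^b$, infinitely many $\xi_n$ lie in one rational hyperplane. By Proposition \ref{prop SML}, so do all $\xi_{n_0+jr}$, $j\geq0$, for some $n_0$ and some $r\geq1$. Their span is a proper nonzero rational subspace invariant under $(B^{\top})^r$, which contradicts total irreducibility. So $B^a=A^b$, and $b\geq1$ because $A$ and $B$ both contract $V$.
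\end{proof}

Let $C=B^a=A^b$, and consider
$$\Sigma=\{s\in\TT^d\ |\ \sigma_{\cF}=\sigma_{\cG}(\cdot+s)\},\qquad\Gamma=\{s\in\TT^d\ |\ \sigma_{\cG}=\sigma_{\cG}(\cdot+s)\}.$$
By \eqref{eq renorm}, a subsequence of $C^n\circ\psi\circ C^{-n}$ converges uniformly on $\TT^d$ to a translation $R_s:x\mapsto x+s$, and the inverses converge to $R_{-s}$. Applying (S2) to both foliations, we get $s\in\Sigma$. So $\Sigma$ is a $C$-invariant coset of the closed $C$-invariant subgroup $\Gamma$. As $C$ is irreducible, $\Gamma$ is finite or equal to $\TT^d$. In the latter case $\sigma_{\cG}(y)=T$ for all $y$, so $T$ is connected and spans $V$, contrary to $V_0\neq V$.

Hence $\Sigma$ is finite, and $C^rs=s$ for some $r\geq1$. Then $R_s$ commutes with $C^r$ and maps $\cF$ to $\cG$. The homeomorphism $h=(H')^{-1}\circ R_s\circ H_f$ is homotopic to $\phi$, preserves the strong stable foliations, and conjugates $f^{br}$ to $g^{ar}$.
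\end{proof}

\section{Rigidity of center Lyapunov exponents in the $C^1$ case}\label{sec C1}

We now prove item 1 of Theorem \ref{thm exponents}. Yu and Gu transport the center derivative of $h$ along $su$-paths. In the $C^1$ case the holonomies need not be differentiable, and we transport a pointwise H\"older exponent instead.

Let $\dim E^c_f=1$, let $\chi_f=\log\|Df|_{E^c_f}\|$, and write $S_n$ for Birkhoff sums over $f$. For $x,y$ in one stable leaf, let $\delta_f(x,y)$ be the distance inside that leaf from $x$ to $\cF^{ss}_f(y)$. It is $1$-Lipschitz in $x$ and depends only on the leaf $\cF^{ss}_f(y)$.

\begin{proposition}\label{prop distortion}
There is $\e>0$ such that the following estimates hold uniformly.
\begin{enumerate}
\item If $0<\delta_f(x,y)\leq\e$, then $\log\delta_f(f^nx,f^ny)=\log\delta_f(x,y)+S_n\chi_f(x)+o(n)$.
\item If $x'$ is at bounded distance from $x$ in $\cF^{ss}_f(x)$, then $\log\delta_f(x',y)/\log\delta_f(x,y)\to1$ as $\delta_f(x,y)\to0^+$.
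\end{enumerate}
\end{proposition}

\begin{proof}
By Peano's theorem, every point lies on an arc of its stable leaf tangent to $E^c_f$. By transversality and the property recalled at the start of Section \ref{sec access}, the length of a short center arc is comparable to $\delta_f$ of its endpoints. Join $x$ to $\cF^{ss}_f(y)$ by such an arc. Its iterates shrink exponentially, so the uniform continuity of $\chi_f$ gives item 1.

For item 2, let $\delta=\delta_f(x,y)$. By continuity of the foliation, $\delta_f(x',y)\leq\e$ when $\delta$ is small. By domination there is $c>0$ such that, for large $n$, the leafwise distance from $f^nx$ to $f^nx'$ is at most $\exp(S_n\chi_f(x)-cn)$. Take $n=\lceil2|\log\delta|/c\rceil$. By item 1, this distance is less than half of $\delta_f(f^nx,f^ny)$ when $\delta$ is small. So $\delta_f(f^nx',f^ny)$ and $\delta_f(f^nx,f^ny)$ agree up to a factor $2$. Since $S_n\chi_f(x')=S_n\chi_f(x)+o(n)$, item 1 gives $\log\delta_f(x',y)=\log\delta+o(n)$.
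\end{proof}

\begin{proof}[Proof of item 1 of Theorem \ref{thm exponents}]
Write $\chi=\chi_f$ and $\chi'=\chi_g\circ h$. We say that $x$ \textit{has ratio} $\rho$ if $S_n\chi'(f^{-n}x)/S_n\chi(f^{-n}x)\to\rho$.

\begin{claim}\label{claim ratio}
If $x$ has ratio $\rho$, then so does every point of its accessibility class.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim ratio}]
For two points of one unstable leaf, the backward Birkhoff sums differ by $o(n)$, so the ratio is unchanged. For strong stable leaves, by item 2 of Proposition \ref{prop distortion} for $f$ and for $g$, it suffices to show that $x$ has ratio $\rho$ if and only if
\begin{equation}\label{eq holder}
\frac{\log\delta_g(hx,hy)}{\log\delta_f(x,y)}\longrightarrow\rho\qquad\text{as }\delta_f(x,y)\to0^+.
\end{equation}
The maps $h^{\pm1}$ are uniformly continuous along stable leaves and preserve the strong stable foliations. So $\delta_f(x,y)$ is small if and only if $\delta_g(hx,hy)$ is small, uniformly. Fix a small $\e'>0$. Whenever
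$$\e'/\|Df^{-1}\|\leq\delta_f(f^{-n}x,f^{-n}y)\leq\e',$$
item 1 of Proposition \ref{prop distortion} gives
\begin{equation}\label{eq sizes}
\log\delta_f(x,y)=S_n\chi(f^{-n}x)+o(n),\qquad\log\delta_g(hx,hy)=S_n\chi'(f^{-n}x)+o(n).
\end{equation}
For every $n$ there is such a $y$. For every $y$ with $\delta_f(x,y)$ small and positive there is such an $n$, and $n\to\infty$ as $\delta_f(x,y)\to0$. This proves the equivalence.
\end{proof}

A periodic point $p$ has ratio $\rho=\lambda^c(h(p),g)/\lambda^c(p,f)$. Let $\nu$ be the measure on its accessibility class given by Corollary \ref{cor access}. By Claim \ref{claim ratio} and dominated convergence,
$$\int(\chi'-\rho\chi)\,d\mu_f=\lim_{n\to\infty}\int\frac1nS_n(\chi'-\rho\chi)(f^{-n}x)\,d\nu(x)=0.$$
So $\rho$ does not depend on $p$. Periodic measures are dense among invariant measures \cite{Sig}, so $\chi'-\rho\chi$ has zero integral for every invariant measure. Hence $\frac1nS_n(\chi'-\rho\chi)\to0$ uniformly, and by \eqref{eq sizes} the convergence in \eqref{eq holder} is uniform in $x$.

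It remains to see that $\rho=1$. Take a short center arc $J$ of $f$, and a short center arc $J'$ of $g$ which crosses the same local strong stable leaves as $h(J)$. Sliding along these leaves gives a homeomorphism $z\mapsto z'$ from $J$ to $J'$ with $z'\in\cF^{ss}_g(hz)$. Cut $J$ into $N$ arcs of equal length at points $z_0,\dots,z_N$. By \eqref{eq holder} and item 2 of Proposition \ref{prop distortion}, we have $\delta_g(z_i',z_{i+1}')=N^{-\rho+o(1)}$ uniformly in $i$. So the length of $J'$ equals $N^{1-\rho+o(1)}$ as $N\to\infty$, and $\rho=1$.
\end{proof}

\section{Rigidity of center Lyapunov exponents for simple centers}\label{sec simple}

In this section we prove item 2 of Theorem \ref{thm exponents}. Let $f$ be $C^{1+\alpha}$ with simple center. Put $E_0=E^{ss}$, and let $\cF_j$ be the strong stable foliation tangent to $E_0\oplus\dots\oplus E_j$, so that $\cF_k$ is the stable foliation. We lift everything to $\RR^d$, and let $\pi_j(x):\RR^d\to E_j(x)$ be the projection along the other invariant bundles. The bundles $E_j$ and the local leaves of $\cF_j$ depend H\"older continuously on the base point, and conjugacies between Anosov diffeomorphisms are H\"older \cite{KH,PSW}.

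Fix $j\geq1$. For $y$ in the stable leaf of $x$, define
$$P_{x,y}=\lim_{n\to+\infty}(Df^n|_{E_j(y)})^{-1}\circ\pi_j(f^ny)\circ Df^n|_{E_j(x)}.$$
For $y$ in the unstable leaf of $x$, use the same formula with $n\to-\infty$. Since $E_j$ is a H\"older line bundle, consecutive terms have ratio $1+O(|f^nx-f^ny|^{\beta})$ for some $\beta>0$. So the limit is an isomorphism $E_j(x)\to E_j(y)$, and the convergence is exponential. Along a leaf we have $P_{y,z}P_{x,y}=P_{x,z}$ and $Df\,P_{x,y}=P_{fx,fy}\,Df$. On local leaves, $|P_{x,y}v-v|\leq C|x-y|^{\beta}|v|$.

The next proposition is a transverse version of the nonstationary linearization of Katok and Lewis \cite{KL}. It does not require $E_j$ to be integrable.

\begin{proposition}\label{prop coordinate}
There are $C^1$ maps $\ell_j(x,\cdot):\cF_j(x)\to E_j(x)$ with the following properties.
\begin{enumerate}
\item $\ell_j(fx,fy)=Df\,\ell_j(x,y)$ and $\ell_j(x,z)=\ell_j(x,y)+P_{y,x}\ell_j(y,z)$. The derivative of $\ell_j(x,\cdot)$ at $y$ is $P_{y,x}\pi_j(y)$.
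\item The map $\ell_j(x,\cdot)$ is onto, and its level sets are the leaves of $\cF_{j-1}$ in $\cF_j(x)$.
\item The map $\ell_j$ is H\"older on the set of pairs $(x,y)$ at bounded leafwise distance.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\ell^n(x,y)=(Df^n|_{E_j(x)})^{-1}\pi_j(f^nx)(f^ny-f^nx)$, and differentiate in $y$ along $\cF_j(x)$. On $E_j(y)$ the derivative tends to $P_{y,x}$. On $(E_0\oplus\dots\oplus E_{j-1})(y)$ it tends to zero, by domination and because $\|Df^n|_{E_j(x)}\|$ and $\|Df^n|_{E_j(y)}\|$ are comparable. Both convergences are uniformly exponential at bounded leafwise distance. As $\ell^n(x,x)=0$, the maps $\ell^n$ converge exponentially fast to a map $\ell_j$ with the stated derivative. In each identity of item 1, the two sides have the same derivative in the last variable and agree at one point, so the identities hold.

The maps $\ell^n$ are H\"older with a fixed exponent and with constants growing at most exponentially. Comparing $\ell_j$ with $\ell^n$, for $n$ a small multiple of $|\log r|$ where $r$ is the distance between two pairs, gives item 3.

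By the formula for the derivative, $\ell_j(x,\cdot)$ is constant on the leaves of $\cF_{j-1}$. Near $x$, it is monotone with speed close to one along arcs tangent to $E_j$. So in a ball of uniform size around $x$, its zero set is the local leaf of $\cF_{j-1}$, and its image contains an interval of uniform size around $0$. The identities of item 1 now give item 2.
\end{proof}

Two ideas in the proof below have earlier sources. Periodic points with almost extremal exponents are used in \cite{GanS}, and smoothness is deduced from homogeneity along $su$-paths in \cite{W,YG}.

\begin{proof}[Proof of item 2 of Theorem \ref{thm exponents}]
We argue by induction. Let $1\leq i\leq k$, and assume that $h$ maps $\cF^f_{i-1}$ to $\cF^g_{i-1}$. Let $j$ be the least index such that $h(\cF^f_i(x))\subset\cF^g_j(hx)$ for all $x$. Then $i\leq j\leq k$. By Proposition \ref{prop coordinate}, the formula
$$F_x\big(\ell^f_i(x,y)\big)=\ell^g_j(hx,hy),\qquad y\in\cF^f_i(x),$$
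defines maps $F_x:E^f_i(x)\to E^g_j(hx)$ with $F_x(0)=0$. By the choice of $j$, they are not all zero. Write $P$ and $P'$ for the holonomies of $E^f_i$ and $E^g_j$. Then
\begin{align}
F_{fx}(Df\,t)&=Dg\,F_x(t),\label{eq equivariant}\\
F_x(s+P_{y,x}t)&=F_x(s)+P'_{hy,hx}F_y(t),\qquad\text{where } y\in\cF^f_i(x),\ s=\ell^f_i(x,y).\label{eq shift}
\end{align}

The map $(x,t)\mapsto F_x(t)$ is H\"older for bounded $t$. By \eqref{eq equivariant} it suffices to check this for small $t$. Let $(x',t')$ be at distance $r$ from $(x,t)$, and write $t=\ell^f_i(x,y)$ with $y$ in the local leaf of $x$. The local leaf of $x'$ contains a point within $O(r^{\beta})$ of $y$, and there $\ell^f_i(x',\cdot)$ is within $O(r^{\beta'})$ of $t'$, for uniform exponents $\beta\geq\beta'>0$. Moving along an arc tangent to $E^f_i$, we find $y'$ within $O(r^{\beta'})$ of $y$ with $\ell^f_i(x',y')=t'$. Now use that $h$ and $\ell^g_j$ are H\"older.

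Put $\chi=\log\|Df|_{E^f_i}\|$ and $\chi'=\log\|Dg|_{E^g_j}\|\circ h$, and let
$$\theta=\inf_{\mu}\frac{\int\chi'\,d\mu}{\int\chi\,d\mu}>0,$$
where $\mu$ runs over the $f$-invariant probability measures.

\begin{claim}\label{claim germ}
There is $\kappa>0$ with the following property. If $x$ and $x'$ are joined by an $su$-path, then there are linear isomorphisms $a,b$ such that
$$F_{x'}(t)=aF_x(bt)+O(|t|^{\theta+\kappa})\qquad\text{as }t\to0.$$
\end{claim}

\begin{proof}[Proof of Claim \ref{claim germ}]
Such relations can be composed, so we consider one leg. If $x'\in\cF^f_0(x)$, then \eqref{eq shift} with $s=0$ gives the relation with no error.

Let $x'$ be in the unstable leaf of $x$. For small nonzero $t\in E^f_i(x)$, let $n$ be the first time at which $t_n=Df^{-n}t$ has norm at least one. Then $t_n$ is bounded, and $n$ is at least a uniform multiple of $|\log|t||$. Put $x_n=f^{-n}x$ and $x_n'=f^{-n}x'$. By \eqref{eq equivariant},
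$$F_{x'}(P_{x,x'}t)-P'_{hx,hx'}F_x(t)=Dg^n\Big[F_{x_n'}(P_{x_n,x_n'}t_n)-P'_{hx_n,hx_n'}F_{x_n}(t_n)\Big].$$
The points $x_n$ and $x_n'$ approach each other at a uniform exponential rate. By H\"older continuity the bracket is $O(|t|^{2\kappa})$, where $\kappa\in(0,\theta)$ does not depend on $x,x'$. The function $\chi'-(\theta-\kappa)\chi$ has negative integral for every invariant measure, so its Birkhoff sums are bounded above. Hence
$$\|Dg^n|_{E^g_j(hx_n')}\|=O\big(e^{S_n\chi'(x_n)}\big)=O\big(e^{(\theta-\kappa)S_n\chi(x_n)}\big)=O(|t|^{\theta-\kappa}).$$
The product of the two bounds is $O(|t|^{\theta+\kappa})$.
\end{proof}

The set $U=\{x\in\TT^d\ |\ F_x\not\equiv0\}$ is open, invariant and nonempty. By the specification property, the periodic measures carried by $U$ are dense among all invariant measures \cite{Sig}. So we can fix a periodic point $p\in U$ with
$$\theta_p:=\lambda_j(h(p),g)/\lambda_i(p,f)<\theta+\kappa.$$
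We identify lines with $\RR$ by choosing unit vectors. Let $\Lambda$ and $\Lambda'$ be the multipliers of the return maps on $E^f_i(p)$ and $E^g_j(hp)$. Then
\begin{equation}\label{eq selfsimilar}
F_p(\Lambda t)=\Lambda'F_p(t),\qquad|\Lambda'|=|\Lambda|^{\theta_p}.
\end{equation}

\begin{claim}\label{claim blowup}
For every $z\in\TT^d$ there are $a\in\RR$ and $b\neq0$ such that $F_z(t)=aF_p(bt)$ for all $t$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim blowup}]
By Corollary \ref{cor access}, the accessibility class of $p$ contains a point $x$ with $f^{-n}x\to z$ along a subsequence. We work along it, and choose the unit vectors so that $F_{f^{-n}x}\to F_z$. By \eqref{eq equivariant} and Claim \ref{claim germ}, there are nonzero numbers $c_n$ and $r_n\to0$ such that, for each fixed $t$,
$$F_{f^{-n}x}(t)=c_n\big[F_p(r_nt)+O(|r_n|^{\theta+\kappa})\big].$$
Write $r_n=\Lambda^{l_n}b_n$ with $|\Lambda|<|b_n|\leq1$, and put $a_n=c_n(\Lambda')^{l_n}$. By \eqref{eq selfsimilar},
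$$F_{f^{-n}x}(t)=a_n\big[F_p(b_nt)+O(|r_n|^{\theta+\kappa-\theta_p})\big],$$
and the error tends to zero by the choice of $p$. We may assume that $b_n\to b\neq0$. Taking one $t$ with $F_p(bt)\neq0$ shows that $a_n$ has a finite limit $a$. The claim follows.
\end{proof}

\begin{claim}\label{claim linear}
Every map $F_z$ is linear.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim linear}]
By Claim \ref{claim blowup} it suffices to treat $F_p$. That claim and \eqref{eq shift} give, for every $s\in\RR$, numbers $a_s$ and $b_s\neq0$ with
$$F_p(s+t)-F_p(s)=a_sF_p(b_st),\qquad\forall t\in\RR.$$
Here $a_s\neq0$, because $F_p$ is not constant. So if $F_p$ had a local extremum at one point, it would have one at every point. A function on $\RR$ has only countably many local extreme values, so the continuous function $F_p$ would be constant. Hence $F_p$ has no local extremum and is monotone. It is then differentiable at some point, and by the identity above at every point, with $F_p'(s)=a_sb_sF_p'(0)$. In particular $F_p'(0)\neq0$. Now \eqref{eq selfsimilar} gives $\Lambda'=\Lambda$, and $F_p(t)=\lim_n\Lambda^{-n}F_p(\Lambda^nt)=F_p'(0)t$.
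\end{proof}

By Claim \ref{claim linear} and \eqref{eq equivariant}, the functions $\chi$ and $\chi'$ have the same integral on every periodic orbit in $U$. By density, the same holds for every invariant measure. Thus $\lambda_i(q,f)=\lambda_j(h(q),g)$ for all $q\in{\rm Per}(f)$.

The foliation $\cF^{ss}_g$ has no first integral either, so the whole argument applies to $h^{-1}$ and yields an index $j'\geq i$. We obtain
$$\lambda_i(q,f)=\lambda_j(h(q),g)\geq\lambda_i(h(q),g)=\lambda_{j'}(q,f)\geq\lambda_i(q,f).$$
By domination this forces $j=j'=i$. So $h$ maps $\cF^f_i$ to $\cF^g_i$ and matches the exponents $\lambda_i$, which completes the induction.
\end{proof}

\begin{remark}
The proof shows that $\ell^g_i(hx,hy)=F_x\,\ell^f_i(x,y)$, where the $F_x$ are linear isomorphisms depending H\"older continuously on $x$. In this sense $h$ is $C^1$ transversally to $\cF^f_{i-1}$ inside the leaves of $\cF^f_i$, for every $i$.
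\end{remark}

\section{Anosov diffeomorphisms on $3$-torus and examples}\label{sec T3}

We first deduce the statements on $\TT^3$, then discuss the hypotheses in higher dimensions. We use the following result of Potrie, see also \cite[Section 3]{YG}.

\begin{proposition}[\cite{Po}]\label{prop potrie}
Let $f:\TT^3\to\TT^3$ be a partially hyperbolic Anosov diffeomorphism. Then $f_*$ has three real eigenvalues of distinct moduli, the bundle $E^c_f$ is tangent to a foliation, and $H_f$ maps this foliation to the center foliation of $f_*$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm T3}]
A hyperbolic matrix in ${\rm GL}_3(\ZZ)$ is totally irreducible, because none of its positive powers has a rational eigenvalue. So the strong stable foliations have no first integral, and the last assertion is item 1 of Theorem \ref{thm exponents}. By Theorem \ref{thm foliation} and Corollary \ref{cor Td}, either the second alternative holds or both foliations are linearizable. In the latter case $H_f(\cF^{ss}_f)$ is parallel to a stable eigenline of $f_*$. By Proposition \ref{prop potrie} this is not the center line. So $H_f$ preserves the strong stable foliations of $f$ and $f_*$, and Theorem \ref{thm exponents} applies to this pair. The same holds for $g$.
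\end{proof}

\begin{proof}[Proof of Corollary \ref{cor T3}]
One implication is Theorem \ref{thm T3}. For the other, a conjugacy between $C^{1+\alpha}$ partially hyperbolic Anosov diffeomorphisms of $\TT^3$ which matches the center exponents of periodic points preserves the strong stable foliations. This is \cite[Lemmas 5 and 6]{GG}, in the global form recorded in \cite[Remark 1.4]{YG}. We apply it to $f^m$ and $g^n$.
\end{proof}

\begin{remark}
Theorem \ref{thm foliation} needs an irreducibility hypothesis. Let $f_0$ be a small accessible perturbation of a partially hyperbolic Anosov automorphism of $\TT^3$. For large $N$, the maps $f=f_0^N\times f_0^N$ and $g=f_0^N\times f_0^{N+1}$ both have $\cF^{ss}_{f_0}\times\cF^{ss}_{f_0}$ as a strong stable foliation, and it is not linearizable. No positive iterates of $f$ and $g$ are conjugate, since the eigenvalue of largest modulus is double for $f_*^m$ and simple for $g_*^n$.
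\end{remark}

\begin{remark}\label{rmk sharp}
Near an automorphism, the hypothesis on first integrals in Theorem \ref{thm exponents} is exactly what is needed. Let $A$ be a partially hyperbolic Anosov automorphism with simple center and strong stable space $L^{ss}$.

Suppose that $L^{ss}$ is dense and that $f$ is $C^1$-close to $A$. The lifted strong stable leaves of $f$ are graphs over $L^{ss}$, and $H_f-{\rm Id}$ is bounded. So the spectral projection maps $V$ onto $L^{ss}$. As $V$ is $A$-invariant, it contains $L^{ss}$, and $\cF^{ss}_f$ has no first integral.

Suppose that $L^{ss}$ is not dense, and take $\xi\in\ZZ^d\setminus\{0\}$ orthogonal to it. Since $L^s$ is dense, $\xi\cdot e\neq0$ for some center eigenvector $e$. For small $\e\neq0$, let $g(x)=Ax+\e\sin(2\pi\xi\cdot x)\,e$. For $v\in L^{ss}$ we have $g(x+v)=g(x)+Av$, and hence $H_g(x+v)=H_g(x)+v$. So $H_g$ preserves the strong stable foliations of $g$ and $A$. However, the exponents of $g$ and $A$ along $e$ differ at the fixed point $0$.
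\end{remark}

Theorem \ref{thm foliation} holds for every center, but Section \ref{sec simple} relies on the holonomies of line bundles. We leave the remaining case as a question.

\begin{question}\label{question}
Let $f,g:\TT^d\to\TT^d$ be $C^2$ partially hyperbolic Anosov diffeomorphisms with irreducible linearizations, not necessarily close to linear maps, and with arbitrary centers. If a conjugacy preserves their strong stable foliations, does it match all center Lyapunov exponents of periodic points?
\end{question}

\end{document}
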